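\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Q{{\mathbb{Q}}} \def\C{{\mathbb{C}}} \def\Z{{\mathbb{Z}}}
\def\P{{\mathbb{P}}} \def\F{{\mathbb{F}}}
\def\E{{\mathcal{E}}} \def\cH{{\mathcal{H}}} \def\cF{{\mathcal{F}}}
\def\s{\sigma} \def\io{\iota} \def\e{\varepsilon} \def\ph{\varphi}
\def\w{\omega} \def\dd{{\mathfrak{d}}}
\newcommand{\SL}{\operatorname{SL}}

\title{$p$-adic density of rational points on \\ $K3$ surfaces with two elliptic fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The classical identities
\[
3^3+4^3+5^3=6^3,\qquad 59^4+158^4=133^4+134^4
\]
can both be read as rational points on $K3$ surfaces. The first is the point $(3,8,12)$ on
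\begin{equation}\label{cubes}
xy(x^2+y^2-1)=z^3,
\end{equation}
the surface which Kuwata and Top \cite{K-T} attached to sums of consecutive cubes. The second lies on the Fermat quartic
\begin{equation}\label{fermat}
x^4+y^4=z^4+w^4.
\end{equation}
Kuwata and Top used an elliptic fibration to produce solutions of \eqref{cubes}, and they counted the points modulo $p$. One may ask how these matters are related. Does every solution modulo $p$ come from a rational solution, and is every $p$-adic solution a limit of rational ones?

Let $X$ be a $K3$ surface with a point over a number field $k$. Skorobogatov's conjecture \cite{Sko}, combined with \cite{S-Z}, predicts that $X(k)$ is dense in $X(k_v)$ for all but finitely many places $v$. For elliptic $K3$ surfaces one knows Zariski density after a finite extension \cite{B-T1}. With a second fibration one also knows the Hilbert property after a finite extension, by work of Corvaja and Zannier \cite{C-Z2}, Demeio \cite{Dem}, and Gvirtz-Chen and Mezzedimi \cite{GC-M}.

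Much less is known about $p$-adic density. Swinnerton-Dyer \cite{SD} obtained it at $p=2$ for three diagonal quartics. Pannekoek \cite{Pan} obtained it for all $p>7$ with $p\equiv3\bmod4$ on a Kummer surface. Konstantinou, Navone and Spencer \cite{K-N-S} recently treated the Kummer surfaces of $E\times E$, for $E/\Q$ without complex multiplication. They prove density for a set of primes of density one. If $E$ has a rational point of order two they prove it for all large primes, and otherwise they obtain weak approximation at an infinite set of primes. They also treat $y^2=x^3-x$ at every prime. These Kummer surfaces have one modulus, and the proofs use the group law of $E\times E$.

Here we use nothing but genus one fibrations. By a rational curve we mean a non-constant $k$-morphism $\P^1\to X$, or its image.

\begin{theorem}\label{main}
Let $X$ be a $K3$ surface over a number field $k$ which contains a rational curve. Suppose that $X$ has non-isotrivial genus one fibrations $f_1,\dots,f_n$ over $k$, whose Jacobians have positive rank over $k(t)$. Suppose that over $\bar k$ no curve is contracted by all the $f_i$, and no point is critical for all of them.
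\begin{enumerate}
\item $X(k)$ is dense in $X(k_v)$ for a set of places $v$ of density one.
\item Let $\e>0$. For all but finitely many places $v$ of degree one, say of norm $p$, the closure of $X(k)$ in $X(k_v)$ contains all but at most $p^{1+\e}$ of the $p^2+O(p)$ residue discs.
\item There is an infinite set $\Omega$ of places such that $X(k)\to\prod_{v\in T}X(\F_v)$ is surjective for every finite $T\subset\Omega$. If there is a set of places $v$ of positive density for which no $f_i$ has a critical point in $X(k_v)$, then $\Omega$ can be chosen so that $X(k)$ is dense in $\prod_{v\in\Omega}X(k_v)$.
\end{enumerate}
\end{theorem}

The hypotheses hold for a Zariski open set of quartic surfaces containing two skew lines, a family with $17$ moduli. After a finite extension they hold for a general surface of type $(2,2,2)$ in $(\P^1)^3$. The fibrations need not have sections, and the condition on the rank will be removed in Theorem~\ref{local}, at the cost of an explicit exceptional locus. The conclusions also hold over $\Q$ for \eqref{cubes} and \eqref{fermat}. We do not prove the full prediction: a set of places of density zero remains in (1), and the set $\Omega$ in (3) is sparse.

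In section 2 we describe the maps which produce new points from old ones, and section 3 collects facts about the groups of points on the fibres. Sections 4 and 5 show that a positive proportion of the residue discs lies in the closure of $X(k)$. In section 6 we see that this proportion must then tend to one. Section 7 shows that for most places a single missing disc would force a positive proportion to be missing. Section 8 deals with several places at once, and section 9 with examples.

The plan of moving along fibres, and of enlarging orbits by Stepanov's method, is modelled on the work of Bourgain, Gamburd and Sarnak \cite{B-G-S} on the Markoff surface. In their case the groups on the fibres have orders $p\pm1$, whereas here the order changes with the fibre. Reaching a point as a multiple of a point on a known curve is an idea found in \cite{B-T2}, \cite{Pan} and \cite{K-N-S}. Other borrowings are noted where they occur.

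\section{Elementary properties of the fibrations}

\subsection{Multiplication on the fibres}
We fix non-isotrivial genus one fibrations $f_1,\dots,f_n:X\to\P^1$ over $k$, and for each $i$ a divisor $H_i$ over $k$ of degree $d_i>0$ on the fibres of $f_i$. A fibration may occur several times in the list, with different divisors. We require that $f_1$ and $f_2$ are \emph{different}, meaning that they do not have the same fibres.

Let $X_i\subset X$ be the open set where $f_i$ is smooth, and let $J_i\to\P^1$ be the N\'eron model of the Jacobian of the generic fibre. There are no multiple fibres, so $X_i$ is a torsor under $J_i$. Sending $x$ to the class of $d_ix-H_i$ defines a morphism $\s_i:X_i\to J_i$ with $\s_i(x+a)=\s_i(x)+d_ia$. For $m\in\Z$ put
\[
\mu_{i,m}:X_i\to X_i,\qquad \mu_{i,m}(x)=x+m\s_i(x).
\]
Then $\s_i\circ\mu_{i,m}=(1+md_i)\s_i$.

Let $W_i$ be the union of the singular fibres of $f_i$ and the curve $\s_i=0$, and put $W=\bigcap W_i$. Let $Z$ be the union of
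\begin{itemize}
\item the points which are critical for every $f_i$, and
\item the curves on $X_{\bar k}$ which, for every $i$, are contracted by $f_i$ or satisfy $\s_i=0$.
\end{itemize}
These curves lie in $W_1\cup W_2$, so $Z$ is a proper closed subset. Every curve in $W$ lies in $Z$, so $W\setminus Z$ is finite. From now on we assume:
\begin{enumerate}
\item[(A)] the complement in $X_{\bar k}$ of the curves contracted by all $f_i$ is simply connected;
\item[(B)] $X$ contains infinitely many rational curves.
\end{enumerate}
Condition (A) is the one used in \cite{Dem}. It holds if $Z=\emptyset$.

Say that a rational curve $\io$ has \emph{infinite order} if $f_1\circ\io$ is not constant and $\s_1\circ\io$ is not torsion. All but finitely many rational curves have this property. Indeed, if $f_1\circ\io$ is not constant and $\s_1\circ\io$ has order $N$, then $\P^1$ dominates the modular curve $X_1(N)$, so $N$ is bounded. If $\io$ has infinite order, we write
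\[
\io_m=\mu_{1,m}\circ\io .
\]
The height of $\s_1\circ\io_m$ tends to infinity with $m$. So a given curve contains the image of $\io_m$ for only finitely many $m$. Over $\bar k$ there are infinitely many rational curves \cite{C-G-L}, and it follows that (B) always holds after a finite extension of $k$.

In the situation of Theorem~\ref{main}, list each fibration twice, with a divisor and with its translate by a section of infinite order. The two maps $\s_i$ differ by a non-zero section, so $Z=\emptyset$. The given rational curve is not contracted by some $f_i$, and its translates give (B). We shall prove the conclusions of Theorem~\ref{main} whenever $Z=\emptyset$ and (B) holds.

\subsection{Residue discs}
Let $v$ be a place of degree one, so that $k_v=\Q_p$. We always take $p$ so large that the finitely many objects under discussion have good reduction, and we use the same letters for their reductions. The residue disc of $x\in X(\F_p)$ is the set of points of $X(\Q_p)$ reducing to $x$.

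For $t\in\P^1(\Z_p)$ the group $J_{i,t}(\Z_p)$ is profinite. Hence $\mu_{i,m}$ is defined on $X_i(\Z_p)$ for every $m\in\hat\Z$, and it depends continuously on $m$. We write $a_\ell$ for the $\ell$-primary component of an element $a$.

Fix a positive integer $d$ divisible by the $d_i$ and by the orders of the component groups of the $J_i$. Call a closed set $\Sigma\subset X(\Q_p)$ \emph{$d$-stable} if
\[
\mu_{i,m}\bigl(\Sigma\cap X_i(\Z_p)\bigr)\subset\Sigma
\quad\text{for all $i$ and all } m\in\prod_{\ell\nmid d}\Z_\ell\subset\hat\Z .
\]
The closure of $X(k)$ is $d$-stable, and it contains $\io(\P^1(k_v))$ for every rational curve $\io$. So parts (1) and (2) of Theorem~\ref{main} are contained in the following result.

\begin{theorem}\label{local}
Assume \textup{(A)}, and let $\io$ be a rational curve of infinite order. For $v$ of degree one, let $\Sigma$ be the smallest $d$-stable subset of $X(k_v)$ containing $\io(\P^1(k_v))$.
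\begin{enumerate}
\item Let $\e>0$. For large $p$, the set $\Sigma$ contains all but at most $p^{1+\e}$ residue discs.
\item For $v$ outside a set of density zero, $\Sigma$ contains the residue disc of every point of $X(\F_p)\setminus Z(\F_p)$.
\end{enumerate}
\end{theorem}

The proof occupies sections 3 to 7. Implied constants may depend on $X$, the $f_i$, the $H_i$, $\io$, $d$ and $\e$, but not on $v$. Let $R\subset X(\F_p)$ be the set of points whose whole disc lies in $\Sigma$, and let $R'$ be its complement.

When the index $i$ is understood and $t\in\P^1(\F_p)$, put $G_t=J_{i,t}(\F_p)$ and $N_t=\#G_t$. Let $B_t\subset G_t$ be the product of those Sylow $\ell$-subgroups which are cyclic and have $\ell\nmid d$, and put $b_t=\#B_t$. The Sylow $p$-subgroup has order at most $p$. A smooth fibre with $p\mid N_t$ has $N_t=p$, and is called \emph{anomalous}.

\begin{prop}\label{move}
Let $x\in X_i(\F_p)$ and $t=f_i(x)$.
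\begin{enumerate}
\item Let $a\in B_t$. Suppose that $\s_i(x)_\ell$ generates the Sylow $\ell$-subgroup whenever $a_\ell\ne0$, and that $\s_i(x+a)_p\neq0$ if $a_p\ne0$. If $x\in R$, then $x+a\in R$.
\item Suppose that $x\in R'$, and that $p\nmid N_t$ or $\s_i(x)_p\ne0$. Then $x+B_t$ contains at least $\ph(b_t)$ points of $R'$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $m\in\hat\Z$ with $m\s_i(x)=a$, and with $m_\ell=0$ whenever $a_\ell=0$. Then $\mu_{i,m}(x)=x+a$, and $1+m_pd_i$ is a $p$-adic unit. A fibre over $\Z_p$ lifting $t$ meets the disc of $x$ in a torsor under the kernel of reduction, which is a pro-$p$ group. For $a'$ in this kernel, $\mu_{i,m}(y+a')=\mu_{i,m}(y)+(1+m_pd_i)a'$. Hence $\mu_{i,m}$ maps the disc of $x$ onto the disc of $x+a$, which proves (1).

Since $d_i$ is prime to $b_t$, there are $\ph(b_t)$ points $y\in x+B_t$ such that $\s_i(y)_\ell$ is a generator for all $\ell\mid b_t$. If one of them were in $R$, then (1) would give $x\in R$.
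\end{proof}

\section{The groups of points on the fibres}

In this section $i$ is fixed, and $t$ runs over the points of $\P^1(\F_p)$ with smooth fibre.

\begin{prop}\label{groups}
\begin{enumerate}
\item A given integer occurs as $N_t$ for at most $p^{1/2+o(1)}$ values of $t$.
\item One has $b_t\le b$ for at most $p^{o(1)}(b+\sqrt p)$ values of $t$.
\item $\sum_t(N_t/\ph(N_t))^3\ll p$.
\item For every $\delta>0$ there is an integer $M$ such that, for large $p$, all but at most $\delta p$ values of $t$ satisfy
\[
p\nmid N_t,\qquad MG_t\subset B_t,\qquad \sum_{\ell\mid\#MG_t}\frac1\ell\le\delta .
\]
Such $t$ will be called \emph{$\delta$-regular}.
\item For all primes $p\le x$ with $O(x^{11/12})$ exceptions, every smooth or multiplicative fibre has $b_t\ge\frac12p^{2/5}$.
\end{enumerate}
\end{prop}

\begin{proof}
The $j$-map of $f_i$ is non-constant of bounded degree, so it is enough to count $j$-invariants. Then (1) follows from Deuring's class number formula; see \cite[\S1]{Len}. The Weil bound for the modular curves $X_1(m)$ and $X(\ell)$ gives
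\begin{align}
\#\{t: G_t\text{ has an element of order }m\}&\ll(p+m^2\sqrt p)/\ph(m)\qquad(m<p),\label{X1}\\
\#\{t: G_t\supset(\Z/\ell\Z)^2\}&\ll p/\ell^3+\sqrt p .\label{Xl}
\end{align}
The second set is empty unless $\ell\mid p-1$.

Put $D_t=N_t/b_t$. Every prime factor of $D_t$ divides $d(p-1)$. The number of integers up to $2p$ with this property is at most
\[
(2p)^\e\prod_{\ell\mid d(p-1)}(1-\ell^{-\e})^{-1}\ll p^{2\e}.
\]
If $b_t\le b$ then $D_t\ge p/(2b)$, and such a number has $O(1+b/\sqrt p)$ multiples in the Hasse interval. So (2) follows from (1).

For (3), note that $(N/\ph(N))^3\le\sum 14^{\w(m)}/m$, the sum being over the squarefree divisors $m$ of $N$. For $N=N_t$ the terms with $m>p^{1/4}$ contribute $O(1)$. To the others apply \eqref{X1}.

For (4), take $L>d$. By \eqref{Xl}, some Sylow $\ell$-subgroup with $\ell>L$ is non-cyclic for only $O(p/L^2+\sqrt p\log p)$ values of $t$. By \eqref{X1}, the mean value of $\sum_{\ell\mid N_t,\,\ell>L}1/\ell$ is $O(1/L+p^{-1/4})$. Also by \eqref{X1}, for fixed $e$ only $O(Lp/2^e)$ of the groups have an element of order $\ell^e$ with $\ell\le L$. Anomalous fibres are covered by (1). So one can take $M=(L!)^e$, with first $L$ and then $e$ large.

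Finally, let $r(D)$ be the product of the primes dividing $D$ but not $d$. Suppose that $x<p\le2x$ and that (5) fails for $p$. Then some integer within $2\sqrt p$ of $p+1$ has a divisor $D>x^{3/5}$ with $r(D)^2\mid D$ and $r(D)\mid p-1$. For a multiplicative fibre this integer is $p\pm1$, and $r(D)=1$. A given $D\le 4x$ accounts for $O\bigl((x/D)\cdot\sqrt x/r(D)\bigr)$ values of $p$. The series $\sum_D D^{-\e}r(D)^{-1}$ converges, so the total is $O(x^{9/10+\e})$.
\end{proof}

\section{Residue discs along a rational curve}

Let $\E\to U$ be a non-isotrivial elliptic curve over a dense open subset $U$ of the affine line over $k$, with coordinate $c$. Let $P$ be a section of infinite order. We shrink $U$ when convenient; in particular $P$ does not meet the zero section. The first proposition is standard.

\begin{prop}\label{monod}
\begin{enumerate}
\item For every large prime $\ell$, the curve
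\[
U_\ell=\{(c,z,z'):\ell z=\ell z'=P(c),\ z\ne z'\}
\]
is geometrically irreducible.
\item In $H_1(\E_c\setminus\{0,P(c)\},\C)$, every vector outside the line spanned by a loop around $P(c)$ has a Zariski dense orbit under monodromy.
\end{enumerate}
\end{prop}

\begin{proof}
The monodromy group of $H_1(\E_c,\Z)$ has finite index in $\SL_2(\Z)$, so it maps onto $\SL_2(\F_\ell)$ for large $\ell$. The relative homology classes of paths from $0$ to $P(c)$ form an affine plane over $\Z$, on which monodromy acts. Modulo $\ell$ this is the action on the solutions of $\ell z=P(c)$. It has no fixed point for large $\ell$, because $\E(\C(c))$ is finitely generated.

If the group acting modulo $\ell$ contained no non-trivial translation, its element with linear part $-1$ would be central. The unique fixed point of that element would then be fixed by the whole group. So the group contains a non-trivial translation, hence all translations, and it is doubly transitive. This gives (1).

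It follows that there is no fixed point over $\Q$, and hence none over $\C$. The same argument then shows that the Zariski closure of the group is $\C^2\rtimes\SL_2(\C)$. By duality, the space in (2) is the space of affine functions on the plane, and the line consists of the constants. This gives (2).
\end{proof}

Call $c\in U(\F_p)$ a \emph{point of tangency} if, for some $N$ prime to $p$, the section $NP$ meets the zero section at $c$ with multiplicity at least two. The function $\lambda_3$ which detects such points below is a form of the descent map studied in \cite{B-V} and \cite{U-V}. Its degree gives only the bound $O(p)$ for their number. To improve on this we apply Stepanov's method to a solution of a differential equation, as Heath-Brown did in \cite{HB}.

\begin{prop}\label{tangent}
The number of points of tangency in $U(\F_p)$ is $o(p)$.
\end{prop}

\begin{proof}
Write $\E$ as $y^2=F(x)$, and $P=(x_0,y_0)$. Let $\cH$ be the first relative de Rham cohomology with logarithmic poles along $0$ and $P$, and let $\nabla$ be the Gauss--Manin derivative with respect to $c$. The bundle $\cH$ has rank three. Its Hodge subbundle $\cF$ is spanned by
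\[
\w=\frac{dx}y,\qquad\theta=\frac{y+y_0}{2(x-x_0)}\,\w ,
\]
and $\theta$ has residue $1$ at $P$. Since $\E$ is not isotrivial, we may assume that $\nabla\w$ is nowhere in $\cF$. Then there is a unique $\eta=\theta+\beta\w$ with $\nabla\eta\in\cF$, and $\w,\nabla\w,\eta$ is a basis of $\cH$.

Modulo $p$, the relative Cartier operator is a horizontal map from $\cH$ to the Frobenius pull-back of $\cF$ with its canonical connection \cite[\S\S2--3]{Katz}. Let $\lambda$ be the coefficient of $\w^{(p)}$ with respect to the basis $\w^{(p)},\eta^{(p)}$. It is a horizontal section of $\cH^\vee$, whose values on our basis are
\[
\lambda_1=A,\qquad\lambda_2=dA/dc,\qquad\lambda_3=\tfrac12y_0A^*+\beta A-\beta^p .
\]
Here $A\neq0$ is the Hasse invariant, and $A^*$ is the coefficient of $x^{2p-1}$ in $F^{(p-1)/2}(x-x_0)^{p-1}$. So the $\lambda_j$ are regular on $U$ and have degree $O(p)$.

Let $c$ be a point of tangency. \'Etale locally there is an $N$-torsion section $P'$ which agrees with $P$ to first order at $c$. The map $\cF_c\to\cH_c/\cF_c$ induced by $\nabla$ is the cup product with the Kodaira--Spencer class, so it is the same for $P$ and $P'$. If $h$ has divisor $N(P')-N(0)$, then $N^{-1}d\log h$ is horizontal with residue $1$. It therefore equals $\eta$ on the fibre over $c$. The Cartier operator sends $d\log h$ to $(d\log h)^{(p)}$, so $\lambda_3(c)=0$.

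Choose a polynomial $\Delta(c)$ which vanishes exactly outside $U$ and clears the denominators of the connection matrix. Using the differential equation for horizontal sections of $\cH^\vee$, extend $\partial=\Delta\,d/dc$ to $k[c,Y_1,Y_2,Y_3]$. This derivation preserves the degree in $Y$, and raises the degree in $c$ by at most a constant $e$. Fix a large integer $D$, and let $Q(c,Y)$ be the Wronskian, with respect to $\partial$, of the monomials $c^aY^\alpha$ with $a<D^2$ and $|\alpha|=D$.

A local complex solution with $Y_1\ne0$ is not a multiple of the residue. By Proposition~\ref{monod}(2) and analytic continuation, its coordinates are algebraically independent over $\C(c)$. So $Q$ does not vanish identically along it. Thus the polynomials $Q,\partial Q,\partial^2Q,\dots$ have no common zero with $\Delta Y_1\ne0$, and a power of $\Delta Y_1$ lies in the ideal which they generate. This identity can be reduced modulo every large $p$. Since $\lambda_1\ne0$, it shows that $Q(c,\lambda)\ne0$. Hence the functions $c^a\lambda^\alpha$ are linearly independent over $\F_p(c^p)$.

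Now let $\Phi(c,c',Y)$ be an $\F_p$-linear combination of the monomials $c^ac'^{\,u}Y^\alpha$, with $a$ and $\alpha$ as before and $u<D$. Put $\partial c'=0$ and $M=\lfloor D^2/(2e+4)\rfloor$. We ask that
\[
(\partial^j\Phi)(c,c,Y_1,Y_2,0)=0\qquad(0\le j<M).
\]
There are at most $M(e+2)D^2(D+1)\le D^4(D+1)/2$ linear conditions, and $D^3(D+1)(D+2)/2$ unknowns. So there is a solution $\Phi\ne0$. The function $\Phi(c,c^p,\lambda)$ is then non-zero and has degree $O(Dp)$. For $p>M$ it vanishes to order at least $M$ at every point of tangency. So for large $p$ there are $O(p/D)$ such points, with a constant independent of $D$.
\end{proof}

\begin{prop}\label{seed}
There is an integer $M_0$ with the following property. If $m$ is a large multiple of $M_0$ and $p$ is large in terms of $m$, then $\io_m(c)\in R$ for at least $3p/4$ points $c\in\P^1(\F_p)$.
\end{prop}

\begin{proof}
By Proposition~\ref{groups}(4) there is an $M_0$ such that, for at least $4p/5$ points $c$, the value $t=f_1(\io(c))$ has a smooth non-anomalous fibre with $M_0G_t\subset B_t$. Over the disc of such a $t$, the map $\mu_{1,m}$ does not change if we replace the components $m_\ell$ with $\ell\mid d$ by zero. So $\io_m$ maps the disc of $c$ into $\Sigma$.

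Put $x=\io_m(c)$. For large $m$ we may discard $o(p)$ values of $c$ and assume the following. The fibre of $f_2$ through $x$ is smooth and not anomalous. The map $(f_1,f_2)$ is \'etale at $x$, and $f_1\circ\io$ is \'etale at $c$. Finally, $c$ is not a point of tangency of $P=\s_1\circ\io_m$. We show that $x\in R$.

For $i=1,2$, a fibre of $f_i$ meets the disc of $x$ in a torsor under the formal group, which is isomorphic to $\Z_p$. This is the whole $p$-part of the group of the fibre. Therefore:
\begin{itemize}
\item[$(*)$] if $y\in\Sigma$ lies in the disc of $x$ and $\s_i(y)_p$ generates the formal group, then $\Sigma$ contains all points of the disc on the fibre of $f_i$ through $y$.
\end{itemize}
On the disc of $c$, the formal parameter of $N_tP$ is a power series over $\Z_p$ with a unit as linear coefficient. So it has valuation one outside a single class modulo $p^2$. By $(*)$ for $i=1$, the set $\Sigma$ contains all points of the disc of $x$ at which $f_1$ avoids a certain class modulo $p^2$.

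Now take any fibre of $f_2$ meeting the disc. Its points in the disc fall into $p$ classes modulo $p^2$. At most one class is excluded by the condition on $f_1$, and on only one does $\s_2(y)_p$ fail to generate. Since $p>2$, we can apply $(*)$ for $i=2$.
\end{proof}

\section{A positive proportion of the discs}

We want many of the points $\io_m(c)$ to have nearly maximal order in their fibres of $f_2$. This is a form of Artin's primitive root problem, and as usual the difficulty lies with the large primes. Gupta and Murty \cite{G-M}, and Hall and Voloch \cite{H-V}, deal with these for groups of large rank. We have no such group at our disposal, but we do have many curves. Put $g_m=f_2\circ\io_m:\P^1\to\P^1$.

\begin{prop}\label{branch}
There is an integer $r$ such that, for large $m$, the map $g_m$ has $\gg m^2$ branch values whose local monodromy moves at most $r$ sheets.
\end{prop}

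\begin{proof}
Heights are quadratic, so $\deg g_m=O(m^2)$. By the Hurwitz formula it suffices to find $\gg m^2$ distinct branch values.

Since $f_1$ is not isotrivial, the branch values of $f_2$ on a fibre of $f_1$ cannot all be independent of the fibre. So over a small complex disc of values $c$, the fibre of $f_1$ through $\io(c)$ has a ramification point of $f_2$ which varies holomorphically, has constant index $e\ge2$, and has non-constant image $b(c)\in\C$. Take this point as origin and write the fibre as $\C/(\Z+\Z\tau(c))$, with coordinate $w$. Near $w=0$ one has
\[
f_2=b(c)+w^eG(c,w),
\]
with $G$ holomorphic and nowhere zero.

Let $u_0(c)$ and $u(c)=\alpha(c)+\beta(c)\tau(c)$ be logarithms of $\io(c)$ and $\s_1(\io(c))$, with $\alpha$ and $\beta$ real. The function $\kappa=u'-\beta\tau'$ is not identically zero. Otherwise $\beta$, and then $\alpha$, would be real and holomorphic, hence constant, and $\s_1\circ\io$ would be torsion by Manin's theorem \cite{Man}. Choose a closed disc $\Delta$ on which $\kappa\neq0$.

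For $c_0\in\Delta$, the point $\io_m(c_0+z/m)$ has the logarithm
\[
w(z)=\bigl(u_0+mu-\lfloor m\alpha(c_0)\rfloor-\lfloor m\beta(c_0)\rfloor\tau\bigr)(c_0+z/m).
\]
Here $w(0)=O(1)$, and $w'(z)=\kappa(c_0)+O(1/m)$ for bounded $z$, uniformly in $c_0$. So $w$ has a simple zero with $z=O(1)$, and near it we may use $w$ as coordinate. Then
\[
dg_m/dw=O(1/m)+w^{e-1}\bigl(eG+O(w)\bigr).
\]
By Rouch\'e's theorem this has a zero with $w=O(m^{-1/(e-1)})$, and there $g_m=b(c_0)+O(1/m)$. Thus every point of $b(\Delta)$ is within $O(1/m)$ of a branch value. Since $b(\Delta)$ has positive area, the result follows.
\end{proof}

\begin{prop}\label{positive}
One has $\#R\gg p^2$.
\end{prop}

\begin{proof}
Put $K=480r$. Choose successively $m_1,\dots,m_K$ as in Proposition~\ref{seed}, together with branch values $s_j$ of $g_{m_j}$ as in Proposition~\ref{branch}. We can arrange that the fibre of $f_2$ over $s_j$ is smooth, that $s_j$ is not a branch value of an earlier $g_{m_{j'}}$, and that no ramification point of $f_1\circ\io$ maps to $s_j$.

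A \emph{sheet} will be a pair $(j,c)$, where $c$ is a solution of $g_{m_j}(c)=s$ in an algebraic closure of $\bar k(s)$. It gives a point $P_{j,c}=\s_2(\io_{m_j}(c))$ on the generic fibre of $J_2$. We claim that \emph{among any $15r$ sheets there are $15$ whose points are linearly independent}.

Take one of the given sheets with $j$ maximal. The Galois group is transitive on the sheets with index $j$, so some inertia generator $\gamma$ above $s_j$ moves $c$. The map from $\P^1$ to the normalization of the image of $\io_{m_j}$ is unramified above $s_j$, because $f_1\circ\io$ factors through it. Hence $\gamma$ also moves $\io_{m_j}(c)$. The difference of this point and its conjugate lies in the kernel of reduction at a place of good reduction, with residue characteristic zero. So $\gamma P_{j,c}-P_{j,c}$ has infinite order. On the other hand $\gamma$ moves at most $r$ of the given sheets. Remove these and repeat. We get $15$ points, each of which is moved by a non-torsion amount by an automorphism fixing all the later ones. This proves the claim.

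All the $P_{j,c}$ are sections of one elliptic surface over a fixed curve. For large $p$ this surface has good reduction, and the height pairing of these sections is unchanged. If $15$ independent sections specialize into a group of order at most $\nu$, then by the pigeonhole principle they satisfy there a non-trivial relation with coefficients at most $\nu^{1/15}$. There are $O(\nu)$ such relations, and each holds at $O(\nu^{2/15})$ points of the base. Take $\nu=2p^{7/8}$, so that $\nu^{17/15}=o(p)$. We conclude that for all but $o(p)$ values $s\in\P^1(\F_p)$, a subgroup of $G_s=J_{2,s}(\F_p)$ of index greater than $p^{1/8}$ contains $\s_2(\io_{m_j}(c))$ for fewer than $15r$ pairs $(j,c)$ with $c\in\P^1(\F_p)$ and $g_{m_j}(c)=s$.

Call such a pair \emph{deficient at $\ell$} if the Sylow $\ell$-subgroup of $G_s$ is cyclic and is not generated by $\s_2(\io_{m_j}(c))_\ell$. The point then lies in the unique subgroup of index $\ell$. At most eight primes $\ell>p^{1/8}$ divide $N_s$. So at most $120rp+o(p)$ pairs are deficient at some $\ell>p^{1/8}$. Fix an index $j$ which accounts for at most $p/4+o(p)$ of them.

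For the smaller primes we apply Proposition~\ref{monod}(1) to $P=\s_2\circ\io_{m_j}$, which has infinite order by the above. For $\ell\le p^{1/8}$, the Galois closure of $U_\ell\to U$ has degree prime to $p$. So for such $\ell$ beyond a fixed bound, $U_\ell$ remains geometrically irreducible modulo $p$, of genus $O(\ell^4)$ \cite[Exp.~XIII]{SGA1}. A value $c\in U(\F_p)$ which is deficient at $\ell$ gives $\ell(\ell-1)$ points of $U_\ell(\F_p)$. By the Weil bound there are $O(p/\ell^2+\ell^2\sqrt p)$ such values. Summing, we find a constant $L$ such that at most $p/12$ values of $c$ are deficient at some $\ell$ with $L<\ell\le p^{1/8}$.

By Proposition~\ref{seed} there remain at least $p/3$ values of $c$ such that $x=\io_{m_j}(c)$ lies in $R$ and $c$ is not deficient at any $\ell>L$. They give at least $2\delta p$ different values $s=f_2(x)$, for a constant $\delta$ with $0<\delta<1/L$. At least $\delta p$ of these are $\delta$-regular. For them all prime factors of $\#MG_s$ exceed $L$, so $x+MG_s\subset R$ by Proposition~\ref{move}(1). Since $\#MG_s\ge N_s/M^2$, we are done.
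\end{proof}

\section{Chains of fibres}

We now use condition (A), for the same purpose as in \cite{C-Z2} and \cite{Dem}: it excludes a cover of $X$ to which all our points might lift.

Put $h=n+1$ and $(i_1,\dots,i_h)=(1,2,\dots,n,1)$, and fix an integer $M\ge1$. A \emph{chain of length $j$} is a tuple $(x_0,z_1,\dots,z_j)$ as follows. For $1\le\nu\le j$, the point $x_{\nu-1}\in X$ lies on a smooth fibre of $f_{i_\nu}$, the point $z_\nu$ lies in the Jacobian of that fibre, and $x_\nu=x_{\nu-1}+Mz_\nu$. These chains form a smooth, geometrically irreducible variety $V_j$ of dimension $j+2$.

\begin{prop}\label{chain}
The map $(x_0,x_h):V_h\to X\times X$ is dominant, and its generic fibre is geometrically irreducible.
\end{prop}

\begin{proof}
Work over an algebraic closure $K$ of $k(X)$, take for $x_0$ the generic point, and let $V_j^0$ be the variety of chains starting there. It is smooth and irreducible. For $j\ge2$ the map $x_j:V_j^0\to X_K$ is dominant, since $f_1$ and $f_2$ are different. Let $K_j$ be the algebraic closure of $K(X)$ in $K(V^0_j)$, and let $Y_j\to X_K$ be the corresponding normal cover. We must show that $K_h=K(X)$.

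The divisor $z_{j+1}=0$ in $V^0_{j+1}$ is an open subset of $V^0_j$, and on it $x_{j+1}=x_j$. For $j\geq2$ its local ring contains $K(X)$, and hence the integral extension $K_{j+1}$. Passing to the residue field embeds $K_{j+1}$ in $K_j$ over $K(X)$.

Next fix a general chain of length $j-1$ and let $z_j$ vary. This gives an \'etale map onto a general fibre $F$ of $f_{i_j}$, which factors through the inverse image of $F$ in $Y_j$. So it covers a component of that inverse image which is \'etale over $F$. These components sweep out a dense subset of $Y_j$. Hence $Y_j\to X_K$ is unramified above every curve not contracted by $f_{i_j}$.

It follows that $Y_h\to X_K$ is unramified above every curve which is not contracted by all the $f_i$. By purity of the branch locus and (A), it has degree one.
\end{proof}

\begin{prop}\label{almost}
One has $\#R'=o(p^2)$.
\end{prop}

\begin{proof}
Fix $\delta>0$, and take $M$ as in Proposition~\ref{groups}(4) for all $i$ at once. Choose a chain over $\F_p$ at random, picking $x_0$ and then each $z_j$ uniformly. A singular fibre is met with probability $O(1/p)$, and up to such an error each $x_j$ is uniformly distributed. Every point of $V_h(\F_p)$ has probability $(1+o(1))p^{-h-2}$. By Proposition~\ref{chain} and the Lang--Weil estimate, the distribution of $(x_0,x_h)$ is within $o(1)$ of the uniform one in total variation.

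Consider the step from $x_{j-1}$ to $x_j$, on the fibre of $f_i$ over $t$. With probability at least $1-\delta-o(1)$ this $t$ is $\delta$-regular. For a random point $x$ of such a fibre and a prime $\ell\mid\#MG_t$, the element $\s_i(x)_\ell$ fails to generate with probability $1/\ell$. So with probability at least $1-3\delta-o(1)$, both $\s_i(x_{j-1})$ and $\s_i(x_j)$ generate at all these primes. Then $x_{j-1}\in R$ if and only if $x_j\in R$, by Proposition~\ref{move}(1).

If $\rho$ is the density of $R$ in $X(\F_p)$, we obtain $2\rho(1-\rho)\le3h\delta+o(1)$. As $\delta$ is arbitrary and $\rho\gg1$ by Proposition~\ref{positive}, it follows that $\rho\to1$.
\end{proof}

\section{The remaining discs}

\subsection{A curve in a product of two elliptic curves}
The next bound is an elliptic analogue of the bound of Corvaja and Zannier \cite{C-Z1} for curves in $\mathbb{G}_m^2$. It has the shape of the Szemer\'edi--Trotter estimate, which Lewko \cite{Lew} recently proved for lines over $\F_p$ by a polynomial method.

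\begin{prop}\label{stepanov}
Let $E_1,E_2$ be elliptic curves over $\bar\F_p$, with subgroups $B_1,B_2$ of orders between $b$ and $2b$. Let $\Gamma\subset E_1\times E_2$ be an irreducible curve of geometric genus at least two, whose projections have degree at most $c_0$. Then
\[
\#\bigl(\Gamma\cap(B_1\times B_2)\bigr)\ll b^{2/3}+b^2/p,
\]
with a constant depending only on $c_0$.
\end{prop}

\begin{proof}
Put $L=\lfloor\eta\min(b^{1/3},p/b)\rfloor$, where $\eta>0$ is small in terms of $c_0$. We prove the bound $O(b/L)$. We may assume that $L$ is large, since otherwise the trivial bound $O(b)$ suffices. In particular $p>2b>c_0$.

Let $C$ be the normalization of $\Gamma$, and put $E_i'=E_i/B_i$. Let $\pi:E_1\times E_2\to E_1'\times E_2'$ be the quotient map, and $\Psi=(\psi_1,\psi_2):C\to E_1'\times E_2'$ the induced map. The $\psi_i$ are separable, of degrees between $b$ and $2c_0b$. Choose invariant differentials $\w_i$ on $E_i'$, with dual vector fields $\partial_i$. Let $\dd$ be the divisor of $\psi_1^*\w_1$, and $\partial_0$ the vector field dual to this form. By the Hodge index theorem, $2\le\deg\dd\le\Gamma^2\le2c_0^2$. On $V=C\times E_1'\times E_2'$, the vector field
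\[
\partial=\partial_0+\partial_1+\frac{\psi_2^*\w_2}{\psi_1^*\w_1}\,\partial_2
\]
has poles bounded by $\dd$. It is tangent to the fibres of the map
\[
q:V\to E_1'\times E_2',\qquad q(y,a)=a-\Psi(y),
\]
and in particular to the graph $\Gamma'=q^{-1}(0)$.

Choose non-zero points $e_i\in E_i'$ and put $M=\lfloor L^2/(4\deg\dd)\rfloor$. The space
\[
H^0(C,L^2\dd)\otimes H^0(E_1',Le_1)\otimes H^0(E_2',Le_2)
\]
has dimension at least $L^4$. For $\Phi$ in this space and $j<M$, the restriction of $\partial^j\Phi$ to $C\times\{0\}$ lies in $H^0(C,3L^2\dd)$. Asking all these restrictions to vanish imposes fewer than $L^4$ conditions, so there is a solution $\Phi\ne0$. The restriction of $\Phi$ to $\Gamma'$ has $O(Lb)$ poles. Since $M<p$, it vanishes to order at least $M$ at every $y\notin\dd$ with $\Psi(y)=0$. This gives the bound $O(b/L)$, provided that the restriction is not identically zero.

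Suppose then that $\Gamma'$ lies in an irreducible component $S$ of the zero divisor of $\Phi$. The degrees of $S$ on the curves $C\times\{a\}$, on the copies of $E_2'$, and on the fibres of $q$ are at most $L^2\deg\dd$, $L$ and $O(Lb)$ respectively. Applying $\partial$ to local equations of $S$ gives a section of $\mathcal{O}_S(S+\dd)$ which vanishes on $\Gamma'$. If this section is not zero, intersect with the nef divisor $\Theta=C\times\{0\}\times E_2'$. The Hodge index theorem on $\Theta$ gives
\[
b\le\Gamma'\cdot\Theta\le S\cdot(S+\dd)\cdot\Theta\le3L^3\deg\dd ,
\]
which is false for small $\eta$. So $\partial$ is tangent to $S$.

If $q|_S$ were dominant, it would therefore be inseparable. But its degree is $O(Lb)$, which is less than $p$. Hence $S=q^{-1}(Y)$ for a curve $Y$, and
\[
L^2\deg\dd\ge S\cdot(C\times\{a\})=\pi^*Y\cdot\Gamma .
\]
Put $\Lambda=E_1\times\{0\}+\{0\}\times E_2$. Then $\pi^*Y\cdot\Lambda\ge b$. The class $2c_0\Gamma-\Lambda$ has positive square and positive degree on $\Gamma$, so it is ample. Thus $\pi^*Y\cdot\Gamma\ge b/(2c_0)$, which is again a contradiction for small $\eta$.
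\end{proof}

\subsection{Growth of $R'$}
Put $A_i=f_i(R'\setminus W_i)$ and $a=\max_i\#A_i$. For $t\in A_i$, the fibre $F_t$ is smooth. By Proposition~\ref{move}(2) it contains a set $Y_t\subset R'$ of $\ph(b_t)$ points, lying in a single orbit of $B_t$.

\begin{prop}\label{growth}
Let $b\ge p^{1/3}$ and $\lambda\ll\log p$. Suppose that at least $p^{1/3}$ values $t\in A_i$ satisfy $b\le b_t\le2b$ and $b_t/\ph(b_t)\le\lambda$. Then $a\gg\lambda^{-2}\min(b^{4/3},p)$.
\end{prop}

\begin{proof}
Choose $f_j$ different from $f_i$. Discard the $O(1)$ fibres $F_t$ contained in $W_j$, and remove from each other $Y_t$ its $O(1)$ points on $W_j$. Let $K$ be the number of remaining values $t$. Then $f_j(Y_t)\subset A_j$. For $s\in A_j$, let $r(s)$ count the points of $\bigcup Y_t$ with $f_j=s$. One has $\sum r(s)\gg Kb/\lambda$.

The curve $f_j(y)=f_j(y')$ in $F_t\times F_{t'}$ has bounded degree, and each of its components dominates both factors. A component of geometric genus one gives an isogeny of bounded degree between the two fibres. As $f_i$ is not isotrivial, for given $t$ this happens for only $O(1)$ values $t'$. For the other pairs we use Proposition~\ref{stepanov}, with origins chosen in $Y_t$ and $Y_{t'}$. Since $K\gg b^{1/3}$, this yields
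\[
\sum_s r(s)^2\ll Kb+K^2(b^{2/3}+b^2/p)\ll K^2(b^{2/3}+b^2/p).
\]
Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
We first show that, for every $\e>0$ and all large $p$,
\begin{equation}\label{small}
a<p^{1/2+\e}.
\end{equation}
Suppose not, and let $\#A_i=a$. By Proposition~\ref{groups}(2), all but $o(a)$ values $t\in A_i$ have $b_t\ge ap^{-1/10}$. By Proposition~\ref{groups}(3), at least half of the $t\in A_i$ have $b_t/\ph(b_t)\le\lambda$, for some $\lambda\ll\min\bigl((p/a)^{1/3},\log p\bigr)$. Splitting dyadically, we can apply Proposition~\ref{growth} with some $b\ge ap^{-1/10}$.

Since $b^{4/3}\ge ap^{1/30}$, the inequality $a\gg\lambda^{-2}b^{4/3}$ is impossible. Hence $a\gg p/\lambda^2\gg p(a/p)^{2/3}$, that is, $a\gg p$. For a small fixed $\delta$, the set $A_i$ then contains $\gg p$ values $t$ which are $\delta$-regular. For these, $\ph(b_t)\ge(1-\delta)N_t/M^2$. So $\#R'\gg p^2$, contrary to Proposition~\ref{almost}. This proves \eqref{small}.

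A point of $R'$ outside $W_1\cup W_2$ is mapped by $(f_1,f_2)$ into $A_1\times A_2$. So $\#R'\ll a^2+p$, and part (1) follows.

For part (2) we exclude two sets of places. The first consists of those above the exceptional primes of Proposition~\ref{groups}(5). The second consists of those at which one of the finitely many smooth fibres passing through $W\setminus Z$ has an anomalous reduction over $\F_p$. It has density zero, by Chebotarev's theorem applied to the $\ell$-adic representations of these fibres \cite{Ser}. Now suppose that $x\in R'\setminus Z$.

Assume first that $x\notin W$, say $x\notin W_i$, and put $t=f_i(x)$. The fibre $F_t$ is not contained in $Z$. So there is an $f_j$ different from $f_i$ with $F_t\not\subset W_j$, and
\[
\#A_j\gg\ph(b_t)\ge p^{2/5-o(1)}.
\]
All $s\in A_j$ have $b_s\ge\frac12p^{2/5}$. Splitting dyadically and applying Proposition~\ref{growth}, we get $a\ge p^{8/15-o(1)}$. This contradicts \eqref{small}.

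Assume next that $x\in W$. As $x\notin Z$, some $f_i$ is smooth at $x$. Put $t=f_i(x)$. If the fibre is smooth or multiplicative, then $p\nmid N_t$, and Proposition~\ref{move}(2) applies to $x$.

If the fibre is additive, then $b_t=p$. For $p>7$ and $\tilde t$ lifting $t$, the group of points of $J_{i,\tilde t}(\Z_p)$ reducing to the identity component is isomorphic to $\Z_p$; see \cite{K-P} or \cite[Lemma~2.2]{K-N-S}. So every point in the disc of $x$ has the form $\mu_{i,m}(\tilde y)$, where $m\in\Z_p$ and $\tilde y$ reduces to a point $y\in x+B_t$ with $\s_i(y)_p\ne0$. Hence one such $y$ lies in $R'$, and Proposition~\ref{move}(2) applies to $y$.

In all three cases, the component of the fibre through $x$ contains at least $p^{2/5-o(1)}$ points of $R'$. This component is not contained in $Z$, so it meets $W\cup Z$ in $O(1)$ points. We are back in the first case, and the proof is complete.
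\end{proof}

\section{Several places at once}

We now prove part (3) of Theorem~\ref{main}, assuming $Z=\emptyset$ and (B). This is where the freedom to choose $d$ is used. Fix a rational curve $\io$ of infinite order. Let $\mathcal{C}$ be the smallest set of rational curves which contains $\io$ and is closed under composition with the $\mu_{i,m}$, $m\ge0$, whenever this is defined.

For a finite set $T$ of large places of degree one, put $X_T=\prod_{w\in T}X(k_w)$. Let $\Sigma_T\subset X_T$ be the closure of the union of the sets $\prod_{w\in T}\io'(\P^1(k_w))$, for $\io'\in\mathcal{C}$. By weak approximation on $\P^1$, it lies in the closure of $X(k)$. For $v\notin T$ and $y\in X_T$, put
\[
\Sigma^y=\{x\in X(k_v):(y,x)\in\Sigma_{T\cup\{v\}}\}.
\]
Suppose that all the maps $\mu_{i,m}$ are defined at $y$, and that $\mu_{i,m}(y)\to y$ as $m\to0$ in $\prod_{\ell\mid d}\Z_\ell$. Then $\Sigma^y$ is $d$-stable. We build $\Omega$ one place at a time, starting from $T=\emptyset$.

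For the first assertion, assume that every element of $\prod_{w\in T}X(\F_w)$ lifts to a point $y$ which lies on a curve of infinite order in $\mathcal{C}$, and whose coordinates lie on smooth fibres of all the $f_i$. Choose one such $y$ for each element. Only finitely many primes occur in the profinite groups of points of the Jacobians of these fibres. Take $d$ divisible by all of them. Theorem~\ref{local}, applied to the finitely many curves involved, gives a place $v$ with $\Sigma^y=X(k_v)$ for each chosen $y$. Each residue disc at $v$ contains points outside the singular fibres and outside the finitely many rational curves which do not have infinite order. So our assumption holds again for $T\cup\{v\}$.

For the second assertion, we choose all places in the given set of positive density. By Hensel's lemma, at large places of this set no $f_i$ has a critical point over the residue field. So the $\mu_{i,m}$ are defined on all local points. Assume that $\Sigma_T=X_T$. Take $d$ divisible by the residue characteristics in $T$ and by all the numbers $N_t$ at the places of $T$. Then $\Sigma^y$ is $d$-stable for every $y\in X_T$, and the action of $\mu_{i,m}$ on $X_T$ depends continuously on $m\in\prod_{\ell\mid d}\Z_\ell$.

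Composition of the $\mu_{i,m}$ corresponds to multiplication of the numbers $1+md_i$. In $\prod_{\ell\mid d}\Z_\ell$ these form a monoid which is topologically generated by finitely many positive integers. Let $\phi_1,\dots,\phi_N$ be the corresponding maps, for all $i$. By (B) there are rational curves $\io^{(j)}$ such that $\phi_j\circ\io^{(j)}$ has infinite order. Choose $v$ such that Theorem~\ref{local}(2) holds for $\io$ and for these $N$ curves.

The set $A=\{y\in X_T:\Sigma^y=X(k_v)\}$ is closed, and it contains $\prod_{w\in T}\io(\P^1(k_w))$. If $y\in A$, then $\Sigma^{\phi_j(y)}$ contains $\phi_j(X(k_v))$, and hence the $k_v$-points of $\phi_j\circ\io^{(j)}$. So $\phi_j(y)\in A$. Therefore $A$ is stable under all $\mu_{i,m}$, and $A\supset\Sigma_T=X_T$. Thus $\Sigma_{T\cup\{v\}}=X_{T\cup\{v\}}$, which completes the proof of Theorem~\ref{main}.

\begin{remark}
The method shows where a proof of the full prediction would have to do more. If a fibre has group $\Z/2\Z\times\Z/2^e\Z$, it contains points of order two which are multiples of no other point. Such fibres are the reason for the exceptional primes. For several places at once, the orders of the fibres at different places have common factors, and we avoid this only by making $\Omega$ sparse.
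\end{remark}

\section{Some examples}

\subsection{Quartics with two skew lines}

\begin{prop}\label{skew}
Let $X\subset\P^3$ be a smooth quartic containing two skew lines $L_1,L_2$ over $k$, and let $f_i$ be the projection from $L_i$. Suppose that neither $f_i$ is isotrivial, and that no line on $X_{\bar k}$ meets both $L_1$ and $L_2$. Then Theorem~\ref{main} applies.
\end{prop}

\begin{proof}
A curve contracted by both projections would be a line meeting $L_1$ and $L_2$. At a point critical for both, the tangent plane would contain two skew lines.

It remains to find the rank. Let $h$ be the hyperplane class and $F=h-L_1$. The line $L_2$ is a section of $f_1$. The class $u=h-7F-3L_2$ is orthogonal to $F$ and $L_2$, and $u^2=-20$. A reducible fibre consists of a conic meeting $L_2$ and a line $\ell$ with $u\cdot\ell=1$. There are at most $12$ such fibres. So the section defined by $u$ has height at least $20-12/2>0$. The same holds for $f_2$.
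\end{proof}

Both hypotheses are Zariski open conditions on the quartics through $L_1$ and $L_2$. The first holds for the Fermat quartic, as we shall see. The second holds in general, because the transversals form a family of dimension two and each imposes three conditions.

Take $k=\Q$, and suppose that $X$ is close, in the real topology, to the union of a quadric without real points and a smooth quadric through $L_1$ and $L_2$. Then each $f_i$ is close on $X(\mathbb{R})$ to a ruling of the latter quadric, so it has no real critical point. Complex conjugation thus acts without fixed points on the finite set of critical points. By Chebotarev's theorem, the last statement of Theorem~\ref{main} applies, and $X$ satisfies weak approximation at an infinite set of primes.

\subsection{Fibrations without sections}
Let $X$ be a smooth surface of type $(2,2,2)$ in $(\P^1)^3$, and suppose that the singular fibres of the three projections are irreducible and nodal. This is the general case. The projections together embed $X$, and their Jacobians have positive rank by the Shioda--Tate formula. So Theorem~\ref{main} applies over every number field over which $X$ has a rational curve.

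A general double cover of $\P^1\times\P^1$ branched in a curve of type $(4,4)$ has $18$ moduli and Picard number two. Let $H_1$ be a fibre of $f_2$, and $H_2$ a fibre of $f_1$. Then $Z$ is the ramification curve, and Theorem~\ref{local} applies after a finite extension of the ground field.

\subsection{The two classical equations}

\begin{theorem}
Let $X$ be the Fermat quartic \eqref{fermat}, or the $K3$ surface defined by \eqref{cubes}. Then $X(\Q)$ is dense in $X(\Q_p)$ for a set of primes $p$ of density one. Moreover, there is an infinite set $\Omega$ of primes such that $X(\Q)\to X(\Z/N\Z)$ is surjective whenever $N$ is a product of distinct primes in $\Omega$.
\end{theorem}

\begin{proof}
In both cases we use the projections from rational lines on the quartic model. Each of our lines will be skew to two others, which are then sections. We list each fibration twice, taking these sections as the divisors $H_i$. Then $Z$ consists only of the common critical points and of the curves contracted by all the fibrations. As in Proposition~\ref{skew}, no smooth point of the quartic is critical for all of them. We must check that the fibrations are not isotrivial, that $Z=\emptyset$, and that (B) holds.

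For \eqref{fermat}, take the eight lines $x=\pm z$, $y=\pm w$ and $x=\pm w$, $y=\pm z$. The symmetries of the equation permute them transitively. The first four form a skew quadrilateral. Its only common transversals are the diagonals $x=z=0$ and $y=w=0$, which do not lie on the surface. So $Z=\emptyset$. Put $(x,z,w,y)=(a+b,a-b,c+tb,c-tb)$. One of the fibrations then becomes
\[
a(a^2+b^2)=tc(c^2+t^2b^2).
\]
At $t=1$ the fibre is a line and a conic meeting transversally, so the fibration is not isotrivial. At $t=0$ it has type IV, so a torsion section has order dividing three. Take the flex $(a:b:c)=(0:1:0)$ as origin. The section $(t:1:1)$ is not a flex, so it has infinite order, and (B) holds.

For \eqref{cubes}, take the six lines $x=a$, $z=ay$ and $y=a$, $z=ax$, with $a\in\{0,1,-1\}$. They lie on the quadric $z=xy$, three in each ruling, so no line meets all six. The fibrations are
\[
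\frac{z-ay}{x-a},\qquad\frac{z-ax}{y-a}.
\]
By \cite[\S2]{K-T}, the quartic has five singular points, all of type $A_2$, namely $(0,0,0)$, $(\pm1,0,0)$ and $(0,\pm1,0)$. At a point $uv=z^3$, the functions $z/u$ and $z/v$ are coordinates on the two exceptional curves. So the exceptional curves over $(0,0,0)$ are sections of $z/x$ and $z/y$, and those over $(1,0,0)$ are sections of $(z-y)/(x-1)$ and $z/y$. The remaining points are treated by symmetry. Hence no exceptional curve meets $Z$, and $Z=\emptyset$.

Up to symmetry there are two fibrations. The fibre $z/x=t$ is $x^2(t^3-y)=y^3-y$, a double cover of the $y$-line branched at $0$, $\pm1$ and $t^3$. The fibre $(z-y)/(x-1)=t$ is the cubic
\[
xy(x+1)+y^3=3ty^2+3t^2y(x-1)+t^3(x-1)^2,
\]
which at $t=0$ becomes a line and a conic meeting transversally. So neither fibration is isotrivial. Finally, the multiples of the section of infinite order over $\Q$ found in \cite[\S3]{K-T} give (B).
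\end{proof}

\end{document}
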